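# Prüfer modules from the shift operator: short proofs of Ringel's ladder theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel builds a Prüfer module from homomorphisms $w,v\colon U\to V$, with $w$ injective, by an infinite ladder of pushouts. We show that this module is the cokernel of the single map $w-vD$, where $D$ is the backward shift on sequences. His theorem then follows from the snake lemma. The shift also gives a direct proof of his characterization of degenerations. Finally, we shorten the proof of his extension of the Bautista–Pérez theorem and weaken its hypothesis.

## 1. Known results and what is new

Modules are left modules over an arbitrary ring unless stated otherwise. A *Prüfer module* is a module $P\ne0$ with a surjective, locally nilpotent endomorphism $\phi$ whose kernel has finite length. This kernel is the *basis* of $P$. We write $P[n]=\ker\phi^n$.

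Let $w,v\colon U\to V$ be homomorphisms with $w$ injective. Their *ladder* starts from $U_0=U$, $U_1=V$, $w_0=w$, $v_0=v$, and continues by the pushouts

$$
\begin{array}{ccc}
U_{n-1}&\xrightarrow{\ w_{n-1}\ }&U_n\\
{\scriptstyle v_{n-1}}\downarrow\quad&&\quad\downarrow{\scriptstyle v_n}\\
U_n&\xrightarrow{\quad w_n\quad}&U_{n+1}.
\end{array}
$$

Let $U_\infty$ be the union of the $U_n$ along the injections $w_n$. The maps $v_n$ induce an endomorphism $v_\infty$ of $U_\infty$. The main theorem of [R1] is the following.

**Theorem 1** (Ringel [R1, §1.2]).

*(a) The map $v_\infty$ has kernel isomorphic to $\ker v$ and cokernel isomorphic to $\operatorname{coker}v$.*

*(b) It induces an isomorphism $\bar v\colon U_\infty/U_0\to U_\infty/U_1$. Let $p\colon U_\infty/U_0\to U_\infty/U_1$ be the projection. Then $\phi=\bar v^{-1}p$ is surjective and locally nilpotent, with kernel $H=\operatorname{coker}w$. In particular, if $H$ is non-zero of finite length, then $U_\infty/U_0$ is a Prüfer module with basis $H$.*

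Ringel gives two applications to degenerations. For modules $X,Y$ of finite length, call $Y$ a *degeneration* of $X$ if there is an exact sequence

$$0\to Z\to X\oplus Z\to Y\to0$$

with $Z$ of finite length.

**Theorem 2** (Ringel [R1, §4], who credits the argument to Zwara [Z1]). *For non-zero modules $X,Y$ of finite length, the following are equivalent.*

*(i) $Y$ is a degeneration of $X$.*

*(ii) Some Prüfer module $P$ with basis $Y$ satisfies $P[n+1]\cong P[n]\oplus X$ for all large $n$.*

*(iii) Some Prüfer module $P$ with basis $Y$ satisfies $P[n+1]\cong P[n]\oplus X$ for some $n$.*

**Theorem 3** (Ringel [R1, §5]). *Let $w,v\colon U\to V$ be monomorphisms of finite length modules over an artin algebra, with cokernels $W$ and $W'$. If $\operatorname{Ext}^1(W,W)=0$, then $W'$ is a degeneration of $W$. If also $\operatorname{Ext}^1(W',W')=0$, then $W\cong W'$.*

For $V$ projective and both images in its radical, the last assertion is due to Bautista and Pérez [BP]. Smalø [S] gave another proof.

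The simplest earlier proofs I know are those of [R1]; see also the notes [R2]. The proofs below differ from them as follows.

* **Theorem 1.** Ringel carries two exact sequences along the ladder and passes to the limit. He then compares two filtrations to invert $\bar v$, and only then can define $\phi$. Here the module is one cokernel and $\phi$ is the shift. The Prüfer property needs no pushouts, limits or filtrations. Pushouts appear only in checking that our module is his.
* **Theorem 2.** Ringel uses Theorem 1, a reduction to a nilpotent map, four rules for exact squares, two ladder diagrams and Krull–Remak–Schmidt cancellation. We keep only the nilpotent reduction. We then divide a direct sum of copies of $X$ by a copy of $Z$ and read off $P[n]$.
* **Theorem 3.** A short induction replaces the infinite ladder and the stabilization lemma for chains. Its two ingredients, a pushout and an Ext sequence, are Ringel's. A different argument proves the degeneration statement under a weaker hypothesis (Theorem 4).

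Section 5 corrects a corollary in [R1]. No result of the cited papers is used in our proofs.

Some of the ideas have precedents. Cokernels of pencils of maps occur in Riedtmann's work on degenerations [Ri]. Zwara [Z2] obtains isomorphisms like those in (ii) by comparing lattices over a discrete valuation ring, a method recently adapted to complexes in [M]. The map $j$ in Section 3 is the observability map of linear systems theory [KFA].

## 2. Proof of Theorem 1

For a module $M$, let $M^{(\omega)}$ be the module of finitely supported sequences $(m_0,m_1,\dots)$ in $M$. Identify $M^n$ with the sequences supported in the first $n$ places, and $M$ with $M^1$. Homomorphisms act on sequences entrywise, so they commute with the shifts

$$D(m_0,m_1,\dots)=(m_1,m_2,\dots),\qquad T(m_0,m_1,\dots)=(0,m_0,m_1,\dots).$$

Note that $DT=1$ and that $D$ is locally nilpotent. Define maps $U^{(\omega)}\to V^{(\omega)}$ by

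$$F=w-vD,\qquad G=FT=wT-v,$$

and put $P=\operatorname{coker}F$ and $L=\operatorname{coker}G$.

If $u_m$ is the last non-zero entry of a sequence $u$, then $(Fu)_m=wu_m\neq0$. So $F$ is injective, and hence so is $G$.

**The Prüfer module.** The snake lemma, applied to

$$
\begin{array}{ccccccccc}
0&\to&U&\to&U^{(\omega)}&\xrightarrow{D}&U^{(\omega)}&\to&0\\
&&\downarrow{\scriptstyle w}&&\downarrow{\scriptstyle F}&&\downarrow{\scriptstyle F}\\
0&\to&V&\to&V^{(\omega)}&\xrightarrow{D}&V^{(\omega)}&\to&0,
\end{array}
$$

gives the exact sequence

$$0\to H\to P\xrightarrow{D}P\to0.\tag{1}$$

So $(P,D)$ is a Prüfer module with basis $H$ whenever $H$ is non-zero of finite length.

In the same way, $G$ commutes with the injective map $T$ and induces $-v$ on its cokernels. The snake lemma gives the exact sequence

$$0\to\ker v\to L\xrightarrow{T}L\to\operatorname{coker}v\to0.\tag{2}$$

**Comparison with the ladder.** For $n\geq1$ we may take $U_n=V^n/G(U^{n-1})$, with $w_n$ induced by inclusion and $v_n$ by $T$. Indeed, a homomorphism from this module to a module $M$ is a *chain* of length $n$: a tuple $(h_0,\dots,h_{n-1})$ of maps $V\to M$ with $h_iv=h_{i+1}w$. For $n=2$ this is the universal property of the first pushout. For $n\ge2$, two chains of length $n$ that overlap in $n-1$ terms glue uniquely to a chain of length $n+1$. This is the universal property of each later pushout.

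Thus $(U_\infty,v_\infty)=(L,T)$, and (2) is statement (a).

Since $U^{(\omega)}=U\oplus TU^{(\omega)}$, we have $\operatorname{im}F=wU+\operatorname{im}G$. Hence $P=U_\infty/U_0$, and the submodule $H$ in (1) is $U_1/U_0$. By (1), $D$ induces an isomorphism $U_\infty/U_1\to U_\infty/U_0$. Its inverse is $\bar v$, because $DT=1$. So $\phi=D$, and (b) follows. ∎

## 3. Proof of Theorem 2

**(i) ⇒ (ii).** Let $\mu=(g,f)\colon Z\to X\oplus Z$ be injective with cokernel $Y$.

We may assume that $f^t=0$ for some $t$. Indeed, Fitting's lemma gives $Z=Z_0\oplus Z_1$ with $f$ nilpotent on $Z_0$ and bijective on $Z_1$. Then $X\oplus Z=(X\oplus Z_0)\oplus\mu Z_1$, so $Y\cong(X\oplus Z_0)/\mu Z_0$. Replace $Z$ by $Z_0$.

Define

$$j\colon Z\to X^{(\omega)},\qquad jz=(gz,\ gfz,\ gf^2z,\ \dots).$$

This map is injective. If $z\neq0$, the last non-zero element among the $f^iz$ is killed by $f$, so it is not killed by $g$. Moreover $jZ\subseteq X^t$ and $Dj=jf$. Hence $D$ induces a surjective, locally nilpotent endomorphism of

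$$P=X^{(\omega)}/jZ.$$

A sequence $x$ satisfies $D^nx\in jZ$ exactly when it consists of $n$ arbitrary entries followed by an element of $jZ$. Therefore

$$P[n]=(X^n\oplus T^njZ)/jZ.$$

For $n=1$, the identity $jz=gz+Tjfz$ gives $P[1]\cong\operatorname{coker}\mu=Y$. For $n\ge t$, the inclusion $jZ\subseteq X^t$ gives

$$P[n]\cong(X^t/jZ)\oplus X^{n-t}\oplus Z.\tag{3}$$

This proves (ii).

**(ii) ⇒ (iii)** is trivial.

**(iii) ⇒ (i).** In any Prüfer module with basis $Y$, the maps $\phi^n$ and $\phi$ give exact sequences

$$0\to P[n]\to P[n+1]\to Y\to0,\qquad 0\to Y\to P[n+1]\to P[n]\to0.\tag{4}$$

In particular every $P[n]$ has finite length. Substitute $P[n+1]\cong X\oplus P[n]$ in the first sequence. ∎

**Remark A.** Substituting in the second sequence recovers a result of Zwara: if $Y$ is a degeneration of $X$, there is an exact sequence $0\to Y\to X\oplus Z'\to Z'\to0$ with $Z'$ of finite length.

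**Remark B.** The module $X^{(\omega)}/jZ$ is the one Ringel uses, namely the Prüfer module of the pair $w=(g,f)$, $v=(0,1)$. For this pair $F=(g,f-D)$. The map $f-D$ is surjective, since $(D-f)T=1-fT$ is invertible. Its kernel consists of the sequences $(z,fz,f^2z,\dots)$. Hence $\operatorname{coker}F\cong X^{(\omega)}/jZ$, compatibly with $D$.

## 4. Proof of Theorem 3, and a weaker hypothesis

In this section $\Lambda$ is an artin algebra over a commutative artinian ring $k$. The Hom and Ext groups of finite length $\Lambda$-modules have finite length over $k$.

**Proof of Theorem 3.** We use induction on the length of $\operatorname{Ext}^1(W,U)$.

If $w$ splits, then $v$ gives an exact sequence $0\to U\to W\oplus U\to W'\to0$, as required. Otherwise the first map in the exact sequence

$$\operatorname{Hom}(W,W)\to\operatorname{Ext}^1(W,U)\to\operatorname{Ext}^1(W,V)\to0$$

is non-zero, so $\operatorname{Ext}^1(W,V)$ is shorter than $\operatorname{Ext}^1(W,U)$. The pushout of $w$ and $v$ gives monomorphisms $w_1,v_1\colon V\to U_2$ with the same cokernels $W,W'$. The induction hypothesis applies to this pair and proves the first assertion.

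Suppose also that $\operatorname{Ext}^1(W',W')=0$. The modules $W,W'$ have equal length, and we may assume they are non-zero. Take $P$ from Theorem 2, with basis $W'$. By induction on $n$, the sequences (4) split and $P[n]\cong(W')^n$. So $(W')^{n+1}\cong(W')^n\oplus W$ for some $n$. The Krull–Remak–Schmidt theorem gives $W'\cong W$. ∎

**Theorem 4.** *Let $w,v\colon U\to V$ be monomorphisms of finite length $\Lambda$-modules, with cokernels $W$ and $W'$. If every homomorphism $U\to W$ factors through $w$, then $W'$ is a degeneration of $W$.*

The hypothesis holds if $\operatorname{Ext}^1(W,W)=0$. It also holds whenever $w$ splits, so every degeneration arises in this way.

**Proof.** Let $q_0\colon V\to W$ be the projection. Choose successively maps $q_{i+1}\colon V\to W$ with $q_{i+1}w=q_iv$. Since $\operatorname{Hom}(U,W)$ has finite length, some $q_nv$ is a $k$-linear combination of its predecessors. Put

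$$a=(q_0v,\dots,q_{n-1}v)\colon U\to W^n,\qquad c=(q_0,\dots,q_n)\colon V\to W^{n+1},$$

and let $Z=\operatorname{coker}a$. Then $cw=(0,a)$, and $cv=(a,\lambda a)$ for some $\lambda\colon W^n\to W$. So both $cw$ and $cv$ have cokernel isomorphic to $W\oplus Z$.

For $s=w$ and for $s=v$, consider the exact sequence

$$\operatorname{coker}s\to\operatorname{coker}cs\to\operatorname{coker}c\to0.$$

For $s=w$, the left map $W\to W\oplus Z$ has first component $1_W$. Hence $\operatorname{coker}c\cong Z$. For $s=v$, the sequence therefore reads $W'\to W\oplus Z\to Z\to0$. Since $W'$ and $W$ have equal length, its left map is injective, and we obtain

$$0\to W'\to W\oplus Z\to Z\to0.$$

Applying the standard duality $(-)^*$ to $\Lambda^{\mathrm{op}}$-modules shows that $(W')^*$ is a degeneration of $W^*$. Remark A gives an exact sequence $0\to(W')^*\to W^*\oplus Z'\to Z'\to0$. Its dual exhibits $W'$ as a degeneration of $W$. ∎

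## 5. A correction

The corollary at the end of §4 of the arXiv version of [R1] states the following: if $Y$ is a degeneration of $X$, then some Prüfer module $P$ with basis $Y$ satisfies $P\cong P[t]\oplus X^{(\omega)}$ for some $t$. Our construction and (3) give instead

$$P\cong(X^t/jZ)\oplus X^{(\omega)},\qquad\text{and so}\qquad P\oplus Z\cong P[t]\oplus X^{(\omega)}.$$

The summand $Z$ cannot be dropped in general. For the quiver $\bullet\to\bullet$ over a field $k$, take $X=(k\xrightarrow{1}k)$ and $Y=(k\xrightarrow{0}k)$. Then $Y$ is a degeneration of $X$, with $Z=\operatorname{soc}X$, $g$ the inclusion and $f=0$.

Suppose that $P=(A\xrightarrow{h}B)$ is a Prüfer module with basis $Y$ and that $P\cong P[t]\oplus X^{(\omega)}$. Then $hA\ne0$. On both $hA$ and $B$, the map $\phi$ is surjective and locally nilpotent with one-dimensional kernel. So $\ker\phi^n$ has dimension $n$ on both spaces, and $hA=B$.

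The linear map of the summand $P[t]$ is therefore a surjection between $t$-dimensional spaces, hence bijective. It follows that $h$ is bijective. This contradicts $Y\subseteq P$.

Theorems 1–3 are not affected.
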